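\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rc}[1]{\|#1\|_{\mathrm{rc}}}

\title{The Time Complexity of Beating the\\ Noncommutative Grothendieck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bilinear form in two $n\times n$ unitary matrices can be maximized to within a factor of $2+\e$ in polynomial time (Naor, Regev and Vidick), and every factor below $2$ is NP-hard (Bri\"et, Regev and Saket). We determine how much time is needed to cross this threshold. Although the problem has $\Theta(n^2)$ degrees of freedom, a factor of $1.95$ can be achieved in time $2^{O(n\log n)}$. Under the Exponential Time Hypothesis, every factor below $2$ requires time $2^{n^{1-o(1)}}$. Unconditionally, the sum-of-squares degree needed to beat $2$ is $\Theta(n)$. We also show that the time complexity of maximizing an arbitrary quadratic form over $n\times n$ contractions to within any constant factor larger than $5$ is $2^{n^{1\pm o(1)}}$. The algorithms condition a relaxation until its fluctuations behave like free random variables, and then round by a resolvent whose Dyson equation is solved in advance.
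\end{abstract}

\section{Introduction}

We write $M_n(\R)$ and $M_n(\C)$ for the spaces of $n\times n$ matrices and $\mathcal U_n$ for the unitary group. The operator norm is $\|\cdot\|$, and the Euclidean or Frobenius norm is $\|\cdot\|_2$. A \emph{contraction} is a matrix of operator norm at most $1$. For a complex $4$-tensor $M=(M_{ijkl})_{i,j,k,l=1}^n$ put
\[
M(A,B)=\sum_{i,j,k,l=1}^n M_{ijkl}A_{ij}\overline{B_{kl}}\,,\qquad
\Opt_\C(M)=\max_{U,V\in\mathcal U_n}|M(U,V)|\,.
\]
Computing $\Opt_\C(M)$ is the \emph{noncommutative Grothendieck problem}. We call $M$ positive semidefinite if $M(A,A)\ge0$ for all $A$. For a real-valued quadratic form $Q$ on $M_n(\R)$, or on the real vector space $M_n(\C)$, put
\[
\Opt(Q)=\max_{\|X\|\le1}Q(X)\,.
\]

In polynomial time, $\Opt_\C(M)$ can be approximated within $2+\e$~\cite{NRV}, and $\Opt(Q)$ within $O(\log n)$~\cite{Nem,So}. Searching through a net approximates $\Opt_\C(M)$ within $1+\e$, but takes time $2^{\Theta(n^2)}$. To our knowledge, no algorithm running in time $2^{o(n^2)}$ was known to achieve a constant below $2$ for the first problem, or any constant for the second.

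\begin{theorem}\label{thm:alg}
For every fixed $\e>0$ there are randomized algorithms that do the following with high probability.
\begin{enumerate}
\item Given $M$, find in time $2^{O(n\log n)}$ matrices $U,V\in\mathcal U_n$ with
\[
\Opt_\C(M)\le\Big(\frac{35}{18}+\e\Big)|M(U,V)|\,.
\]
If $M$ is positive semidefinite, then $35/18$ can be replaced by $27/16$.
\item Given $Q$, find in time $2^{O(n\log^4n)}$ a contraction $X$ with $\Opt(Q)\le(5+\e)Q(X)$.
\end{enumerate}
\end{theorem}

Inputs are rational, and running times omit a factor polynomial in their bit length. We describe the rounding procedures in real arithmetic; polynomially many bits of precision suffice.

These running times are essentially the best possible. We use the Exponential Time Hypothesis (ETH)~\cite{IPZ} in its randomized form: no randomized algorithm decides 3SAT formulas of size $N$ in time $2^{o(N)}$.

\begin{theorem}\label{thm:eth}
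Assume ETH, and fix $\e,\delta\in(0,1)$ and $C\ge1$. No algorithm running in time $2^{n^{1-\delta}}$ can do either of the following.
\begin{enumerate}
\item Approximate $\Opt_\C(M)$ within a factor of $2-\e$, even for positive semidefinite $M$.
\item Approximate $\Opt(Q)$ within a factor of $C$.
\end{enumerate}
\end{theorem}

Under ETH, then, the time complexity of a $\rho$-approximation is $2^{n^{1\pm o(1)}}$ in three cases: for $\Opt_\C(M)$ when $35/18<\rho<2$, for positive semidefinite $M$ when $27/16<\rho<2$, and for $\Opt(Q)$ when $\rho>5$ is any constant. In each case the exponent is, up to lower-order factors, the square root of the number of variables.

\begin{remark}
We do not claim that the constants $35/18$, $27/16$ and $5$ are optimal, and we do not know the complexity of smaller ratios. The first part of Theorem~\ref{thm:eth} also holds for bilinear forms in two real orthogonal matrices (Remark~\ref{rem:real}). For that problem we do not obtain a ratio below $2$, and we do not determine the real noncommutative Grothendieck constant.
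\end{remark}

\subsection{Two consequences}

\subsubsection{The sum-of-squares hierarchy}

Consider real polynomials of degree at most $k$ in the real and imaginary parts of the entries of $U$ and $V$. Let $\SoS_k(M)$ be the maximum of $L(\Re M(U,V))$ over linear functionals $L$ on these polynomials with $L(1)=1$ that are nonnegative on squares and vanish on multiples of the equations $UU^*=U^*U=VV^*=V^*V=I$. Our proofs locate, with no complexity assumption, the degree at which this hierarchy first improves on the factor $2$.

\begin{theorem}\label{thm:sos}
For every $\e\in(0,1)$ there are $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item Every $M$ satisfies $\SoS_{\lceil Cn\rceil}(M)\le(35/18+\e)\Opt_\C(M)$.
\item Some positive semidefinite $M\ne0$ satisfies $\SoS_{\lfloor cn\rfloor}(M)\ge(2-\e)\Opt_\C(M)$.
\end{enumerate}
\end{theorem}

\subsubsection{The orthogonal Procrustes problem}

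Given real matrices $A_1,\dots,A_K$ with $d$ rows, Nemirovski~\cite{Nem} and So~\cite{So} consider maximizing
\begin{equation}\label{eq:procrustes}
\sum_{k\ne l}\langle U_kA_k,U_lA_l\rangle
\end{equation}
over orthogonal $d\times d$ matrices $U_1,\dots,U_K$, and So obtains a logarithmic ratio. The constant-factor algorithm of~\cite{NRV} applies only after the terms with $k=l$ are added. Now~\eqref{eq:procrustes} is a quadratic form in the diagonal blocks of a $Kd\times Kd$ contraction. It is affine in each block, so the blocks can be made orthogonal one at a time without loss. Theorem~\ref{thm:alg} therefore gives a $(5+\e)$-approximation in time $2^{\widetilde O(Kd)}$, for a search space of dimension $\Theta(Kd^2)$.

\subsection{The noncommutative Grothendieck inequality and its limits}

For a random matrix $X$ write
\[
\rc X=\max\{\|\E XX^*\|,\|\E X^*X\|\}^{1/2}\,.
\]
The semidefinite relaxation studied in~\cite{NRV} can be written as
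\[
\SDP_\C(M)=\sup\{|\E M(X,Y)|:\ \rc X,\rc Y\le1\}\,,
\]
where $X$ and $Y$ are defined on a common probability space. The noncommutative Grothendieck inequality of Pisier~\cite{Pis}, with Haagerup's constant~\cite{Haa}, states that
\begin{equation}\label{eq:haagerup}
\SDP_\C(M)\le2\,\Opt_\C(M)\,.
\end{equation}
Naor, Regev and Vidick~\cite{NRV} made it algorithmic: for every fixed $\e>0$ one can find in polynomial time $U,V\in\mathcal U_n$ with
\begin{equation}\label{eq:nrv}
\Re M(U,V)\ge\big(\tfrac12-\e\big)\SDP_\C(M)\,.
\end{equation}

Haagerup and Itoh~\cite{HI} showed that~\eqref{eq:haagerup} is sharp. Bri\"et, Regev and Saket~\cite{BRS} showed that a ratio of $2-\e$ is NP-hard, even for positive semidefinite $M$. Their reduction starts from Smooth Label Cover, whose size is a polynomial with degree depending on $\e$. Under ETH it therefore excludes only time $2^{n^{\delta}}$ for some small $\delta=\delta(\e)$. We keep their Clifford algebra gadget but dispense with smoothness, which allows a reduction of almost linear size. For $\Opt(Q)$, a ratio of $(\log n)^{1-o(1)}$ is hard under quasi-polynomial reductions~\cite{ABHKS,MZ}.

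\subsubsection{The rounding algorithm}

Call a Gaussian matrix, or a pair of jointly Gaussian matrices, \emph{$\delta$-spread} if its covariance matrix is at most $\delta I$. The covariance is taken with respect to the real and imaginary parts of the entries, and the mean may be nonzero. Section~\ref{sec:local} shows that in time $2^{O(n\log n)}$ one can find a $\delta$-spread solution of the semidefinite program whose value is almost $\Opt_\C(M)$ or more, for any constant $\delta>0$. Such a solution is rounded as in Figure~\ref{fig:round}. The procedure has a parameter $t\in\{1/2,1/\sqrt3\}$, and we put
\begin{equation}\label{eq:param}
b=\frac1t-t\,,\qquad c=2bt^2\,,\qquad \beta=\frac{t^4}{1-t^2}\,.
\end{equation}

\begin{figure}[ht]
\hrule\medskip
\centerline{\textbf{Rounding procedure}}
\begin{enumerate}
\item The input is $\e>0$ and a Gaussian pair $(X,Y)$. Write
\[
\sqrt{1-\e}\,(X,Y)=(m,m')+\textstyle\sum_kg_k(S_k,S_k')
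\]
with independent standard real Gaussians $g_k$. Sample independent standard complex Gaussians $\zeta_k$, and set $(S,S')=\sum_k\zeta_k(S_k,S'_k)$.
\item Put
\[
N_1=I-mm^*(I+t^2mm^*)^{-1},\qquad N_2=I-m^*m(I+t^2m^*m)^{-1},
\]
and $D_1=N_1-\E SS^*$, $D_2=N_2-\E S^*S$. Sample a matrix $\Theta$ of fresh standard complex Gaussians, and set $T=S+D_1^{1/2}\Theta D_2^{1/2}/\sqrt{\Tr D_1}$.
\item Set $H=m(I+t^2m^*m)^{-1}+T$ and $A=2bH(b^2I+H^*H)^{-1}$.
\item Obtain $T'$ and $B$ from $(m',S')$ in the same way, using an independent copy of $\Theta$. Output $(A,B)$.
\end{enumerate}
\hrule
\caption{Rounding a spread solution. The outputs are contractions because $2bs\le b^2+s^2$ for all real $s$.}\label{fig:round}
\end{figure}

\begin{theorem}\label{thm:round}
Let $\e\in(0,1/2)$ and $n\ge\e^{-2}$. Suppose that $(X,Y)$ is $\e$-spread and $\rc X,\rc Y\le1$. Then the output of Figure~\ref{fig:round} satisfies
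\[
\E\,\Re M(A,B)\ge c^2\,\E\,\Re M(X,Y)-\big(c^2\beta+O(\e)\big)\SDP_\C(M)\,.
\]
If $M$ is positive semidefinite, then also $\E M(A,A)\ge c^2\,\E M(X,X)-O(\e)\SDP_\C(M)$. The implied constants are universal.
\end{theorem}

\subsubsection{An intuitive description}

The factor $2$ comes from solutions for which half of the singular values of the associated Gaussian matrix are nearly zero. This is possible only if the covariance has large eigenvalues. When it has none, the fluctuations behave like free random variables, a principle made quantitative by Bandeira, Boedihardjo and van Handel~\cite{BBvH}. A feasible solution has total variance at most $n$, distributed among $\Theta(n^2)$ directions. So only $O(n/\delta)$ directions can have variance above $\delta$, and one expects to remove them by conditioning on $O(n)$ observations. This is the source of the exponent.

Conditioning creates a mean $m$, which is an arbitrary contraction and need not commute with anything. The expected resolvent of the resulting matrix is governed by a matrix Dyson equation (see~\cite{HT}), which in general has no explicit solution. We proceed in reverse. We first write down the expected resolvent that we want, and then choose the mean and the added noise so that it solves the equation. This accounts for the formulas in Figure~\ref{fig:round}.

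Conditioning a hierarchy in order to reduce correlations goes back to~\cite{BRaS,RT}. Barak, Kothari and Steurer~\cite{BKS} used reweighting to obtain a square-root saving in the exponent for the problem of finding a rank-one matrix in a subspace. Our conditioning step is a polynomial version of Eldan's stochastic localization~\cite{Eld}, and we bound the posterior covariance by the error of a linear estimator, as El Alaoui and Montanari do~\cite{EM}. Removing directions of large variance in order to apply~\cite{BBvH} is also the strategy of Bansal, Jiang and Meka~\cite{BJM} for the matrix Spencer problem.

\paragraph{Roadmap:} Section~\ref{sec:local} constructs spread solutions. Section~\ref{sec:round} proves Theorem~\ref{thm:round} and deduces the first parts of Theorems~\ref{thm:alg} and~\ref{thm:sos}. Section~\ref{sec:quad} treats arbitrary quadratic forms, and Section~\ref{sec:lower} contains the lower bounds.

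\section{Finding a spread solution}\label{sec:local}

In this section the variable is either one $n\times n$ matrix or a pair of them. Let $x\in\R^N$, where $N\le4n^2$, list its real coordinates. Let $Q$ be a quadratic form in $x$, and let $\Opt(Q)$ be its maximum when each matrix is a contraction. We identify $Q$ with a symmetric $N\times N$ matrix when convenient.

Put $\kappa=\lceil\sqrt{2n}\,\rceil$, so that $\kappa^2\le8n$, and $\|x\|_2\le\kappa$ for contractions. Fix a multiset $\mathcal S\subseteq\{-1,1\}^N$ of size $N^{O(1)}$ on which the coordinates are $4$-wise independent and uniform~\cite{ABI}. For $s\in\mathcal S$ define the polynomial
\begin{equation}\label{eq:w}
w_s(x)=\frac{(\langle x,s\rangle+\kappa)^2+\kappa^2-\|x\|_2^2}{2\kappa^2}\,.
\end{equation}
Averaging over uniform $s\in\mathcal S$ gives the polynomial identities
\begin{equation}\label{eq:wid}
\begin{gathered}
\E_sw_s=1\,,\qquad\E_s\,w_s\,(\kappa s-x)=0\,,\\
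\E_s\,w_s\,(\kappa s-x)(\kappa s-x)^{\mathsf T}=\kappa^2I-\diag(x_1^2,\dots,x_N^2)\,.
\end{gathered}
\end{equation}
Indeed, $\E_sw_ss_i=x_i/\kappa$, and $\E_sw_ss_is_j=x_ix_j/\kappa^2$ for $i\ne j$. One may think of $w_s(x)$ as the likelihood of a noisy observation $\kappa s$ of $x$.

For a word $\omega=(s_1,\dots,s_j)$ write $w_\omega=w_{s_1}\cdots w_{s_j}$. Call a linear functional $L$ on the polynomials of degree at most $2\ell+2$ \emph{$\ell$-feasible} if $L(1)=1$, $L(x)=0$, and the following hold for every word $\omega$ of length at most $\ell$.
\begin{enumerate}
\item[(a)] $L(w_\omega p^2)\ge0$ for every affine function $p$.
\item[(b)] $L(w_\omega(I-UU^*))\succeq0$ and $L(w_\omega(I-U^*U))\succeq0$ for each matrix variable $U$.
\end{enumerate}

These conditions define a semidefinite program of size $n^{O(\ell)}$. If $x^\star$ is a maximizer of $Q$, then averaging over $\pm x^\star$ is $\ell$-feasible and has value $\Opt(Q)$. To solve the program, add the constraints $|L(p)|\le1$ for all monomials $p$. The feasible region is then bounded. It contains a ball of radius $n^{-O(\ell)}$ around the moments of the uniform distribution on $[-\frac1{4n},\frac1{4n}]^N$, because $w_s\ge1/4$ on this cube. Moreover, if $\Opt(Q)\ne0$, then $\Opt(Q)$ is at least the largest eigenvalue of $Q$, and so is at least inverse exponential in the input length. The ellipsoid method~\cite{GLS} thus finds, in time $n^{O(\ell)}$, an $\ell$-feasible $L$ with $L(Q)\ge(1-\e)\Opt(Q)$.

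\begin{proposition}\label{prop:local}
Let $J,k\ge1$ and let $L$ be $Jk$-feasible. In time $n^{O(Jk)}$ one can compute the mean and covariance of an $(8n/k)$-spread Gaussian vector $\xi\in\R^N$ such that each of its matrices $X$ has $\rc X\le1$, and
\[
\E\,Q(\xi)\ge L(Q)-\frac{\Opt(Q)}J\,.
\]
\end{proposition}

\begin{proof}
Give a word $\omega$ of length $j$ the probability $L(w_\omega)/|\mathcal S|^j$. By (a) and the first identity in~\eqref{eq:wid}, this defines a random word that grows one letter at a time. If $L(w_\omega)=0$, then (a) and (b) imply that $L(w_\omega p)=0$ for every $p$ of degree at most $2$, so such words can be discarded. For the other words put
\[
L_\omega(p)=\frac{L(w_\omega p)}{L(w_\omega)}\,,\qquad m_\omega=L_\omega(x)\,,\qquad\Sigma_\omega=L_\omega(xx^{\mathsf T})-m_\omega m_\omega^{\mathsf T}\succeq0\,.
\]
For $p$ of degree at most $2$, the process $L_\omega(p)$ is a martingale. By (a) and (b), the matrices that make up $m_\omega$ are contractions.

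Fix $\omega$ of length $jk$ with $j<J$. Let $\tau=(s_1,\dots,s_k)$ be its next $k$ letters, and put $C_\omega=\E[\Sigma_{\omega\tau}\mid\omega]$. With $y_\tau=\frac\kappa k\sum_is_i$ we have
\[
\Sigma_{\omega\tau}\preceq L_{\omega\tau}\big((y_\tau-x)(y_\tau-x)^{\mathsf T}\big)\,.
\]
Take the conditional expectation and apply~\eqref{eq:wid} to each letter. The cross terms between different letters vanish, and so
\begin{align*}
C_\omega&\preceq L_\omega\Big(|\mathcal S|^{-k}\sum_{\tau\in\mathcal S^k}w_\tau(y_\tau-x)(y_\tau-x)^{\mathsf T}\Big)\\
&=\frac1kL_\omega\big(\kappa^2I-\diag(x_1^2,\dots,x_N^2)\big)\preceq\frac{8n}kI\,.
\end{align*}

Let $\xi_\omega$ be Gaussian with mean $m_\omega$ and covariance $C_\omega$. The martingale property gives $C_\omega\preceq\Sigma_\omega$, that is, $\E\,\xi_\omega\xi_\omega^{\mathsf T}\preceq L_\omega(xx^{\mathsf T})$. Together with (b), this shows that each matrix $X$ of $\xi_\omega$ has $\rc X\le1$.

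It remains to choose $\omega$. Let $q_j$ be the expectation of $Q(m_\omega)$ over words of length $jk$. Averaging over these words,
\[
\E_\omega\,\E\,Q(\xi_\omega)=\E_\omega\big[Q(m_\omega)+\Tr(QC_\omega)\big]=q_j+L(Q)-q_{j+1}\,.
\]
Since $q_0=0$ and $q_J\le\Opt(Q)$, some $j<J$ has $q_{j+1}-q_j\le\Opt(Q)/J$. Hence some $\xi_\omega$ has the required value, and it can be found by enumerating all words.
\end{proof}

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

For a matrix, $O(\e)$ refers to the operator norm. We repeatedly use the Cauchy--Schwarz inequality $\|\E F_1F_2\|\le\rc{F_1}\rc{F_2}$.

\subsection{Freeness from small covariance}

The following estimate is a variant of the bound on crossing terms in~\cite{BBvH}.

\begin{lemma}\label{lem:cross}
Let $Z_r$ be finitely many skew-Hermitian matrices with $\sum_rZ_rZ_r^*\preceq I$ and $\|\sum_rz_rZ_r\|_2^2\le\delta\|z\|_2^2$ for all complex vectors $z$. Put $\eta(Y)=\sum_rZ_rYZ_r^*$. If $Y,Y'$ are contractions and $F_r=\eta(YZ_rY')$, then
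\[
\sum_rF_r^*F_r\preceq\delta^2I\qquad\text{and}\qquad\sum_rF_rF_r^*\preceq\delta^2I\,.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $x$, and give the space of matrices the Frobenius norm. The square of the Hilbert--Schmidt norm of the linear map $W\mapsto\eta(W)x$ is
\[
\sum_{i,j}\|\eta(e_ie_j^*)x\|_2^2=\sum_j\Big\|\sum_r(e_j^*Z_r^*x)Z_r\Big\|_2^2\le\delta\sum_r\|Z_r^*x\|_2^2\le\delta\,.
\]
The map $z\mapsto Y(\sum_rz_rZ_r)Y'$ has operator norm at most $\sqrt\delta$. The square of the Hilbert--Schmidt norm of their composition is $\sum_r\|F_rx\|_2^2$, which is therefore at most $\delta^2$. The second bound follows from the first, because $F_r^*=-\eta(Y'^*Z_rY^*)$.
\end{proof}

\subsection{Analysis of the rounding procedure}

We use the notation of Figure~\ref{fig:round}. Replacing the real Gaussians by complex ones does not change $\E SS^*$, $\E S^*S$ or $\E M(S,S')$, and it preserves $\e$-spreadness. Thus $mm^*+\E SS^*\preceq(1-\e)I$, and likewise for the adjoints. It follows that $\e I\preceq D_1,D_2\preceq I$. Also $\Tr D_1=\Tr D_2$. Consequently
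\begin{equation}\label{eq:T}
\E TT^*=N_1\,,\qquad\E T^*T=N_2\,.
\end{equation}
The noise added in Step 2 is $1/(\e n)$-spread, so $T$ is $2\e$-spread.

Let $\Pi$ be the orthogonal projection in $L_2$ onto the complex span of the constant $1$ and all the complex Gaussians sampled in Figure~\ref{fig:round}. Their conjugates are orthogonal to this span. We apply $\Pi$ to random matrices entrywise. For every $F$,
\begin{equation}\label{eq:pyth}
\E FF^*=\E(\Pi F)(\Pi F)^*+\E(F-\Pi F)(F-\Pi F)^*,
\end{equation}
and similarly for $F^*F$.

\begin{proposition}\label{prop:one}
We have $\rc{\Pi A-c(m+T)}=O(\e)$ and $\rc{A-\Pi A}^2\le c^2\beta+O(\e)$.
\end{proposition}

\begin{proof}
Consider the $2n\times2n$ matrices
\[
K=\begin{pmatrix}bI&H\\-H^*&bI\end{pmatrix},\qquad
Z=\begin{pmatrix}0&T\\-T^*&0\end{pmatrix},\qquad
G=\begin{pmatrix}tI&-t^2m\\t^2m^*&tI\end{pmatrix}.
\]
The resolvent $R=K^{-1}$ has blocks
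\[
R_{11}=b(b^2I+HH^*)^{-1},\qquad R_{22}=b(b^2I+H^*H)^{-1},\qquad R_{12}=-\frac A{2b}\,.
\]
Note that $\|R\|\le1/b<1$ and $\|G\|\le(t^2+t^4)^{1/2}\le2/3$.

Write $Z=\sum_r\xi_rZ_r$, where the independent standard real Gaussians $\xi_r$ are the normalized real and imaginary parts of all the complex ones. The Gram matrix of the $Z_r$ is real, and it is twice the real Gram matrix of the corresponding coefficients of $T$. So Lemma~\ref{lem:cross} applies with $\delta=4\e$. Since $T$ is a linear combination of standard complex Gaussians, $\E TYT=0$ for every fixed $Y$. Therefore
\[
\eta(Y)=\E ZYZ^*=\diag\big(\E\,TY_{22}T^*,\ \E\,T^*Y_{11}T\big)\,.
\]
By~\eqref{eq:T}, $\eta(G)=t\,\diag(N_1,N_2)$. Direct inversion gives
\[
G^{-1}=\begin{pmatrix}t^{-1}(I+t^2mm^*)^{-1}&m(I+t^2m^*m)^{-1}\\-m^*(I+t^2mm^*)^{-1}&t^{-1}(I+t^2m^*m)^{-1}\end{pmatrix}=\E K+\eta(G)\,.
\]
This is the Dyson equation. It shows that $K=G^{-1}+Z-\eta(G)$, so $KR=I$ becomes
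\begin{equation}\label{eq:res}
R=G-G(Z-\eta(G))R\,.
\end{equation}

Put $P=\diag(0,I)$, $\Phi=RPR^*$ and $W=\E\Phi$. The derivatives with respect to $\xi_r$ are
\[
\partial_rR=-RZ_rR\,,\qquad\partial_r\Phi=-RZ_r\Phi-\Phi Z_r^*R^*.
\]
Apply the Gaussian Poincar\'e inequality to the vectors $\eta(R)x$, $\eta(R)^*x$ and $\eta(\Phi)x$, for fixed unit vectors $x$. Lemma~\ref{lem:cross} bounds the gradients pointwise, and yields
\begin{equation}\label{eq:conc}
\rc{\eta(R)-\eta(\E R)}=O(\e)\,,\qquad\rc{\eta(\Phi)-\eta(W)}=O(\e)\,.
\end{equation}

\emph{The mean.} Gaussian integration by parts gives $\E ZR=\E\,\eta(R)R$. By~\eqref{eq:res} and~\eqref{eq:conc},
\[
\E R-G=-G\,\eta(\E R-G)\,\E R+O(\e)\,.
\]
The map $\eta$ is completely positive and $\eta(I)\preceq I$, so it does not increase the operator norm. Since $\|G\|\,\|\E R\|\le2/3$, we conclude that
\begin{equation}\label{eq:mean}
\E R=G+O(\e)\,,\qquad\rc\Xi=O(\e)\quad\text{for }\ \Xi=\eta(R)-\eta(G)\,.
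\end{equation}

\emph{The linear part.} Integration by parts also gives $\E\,\xi_rZR=Z_r\E R+\E\,\xi_r\eta(R)R$. Put $\Delta_r=\E\,\xi_rR+GZ_rG$. By~\eqref{eq:res},
\[
\Delta_r=GZ_r(G-\E R)-G\,\E[\xi_r\Xi R]\,.
\]
Bessel's inequality gives
\[
\sum_r\E[\xi_r\Xi R]\,\E[\xi_r\Xi R]^*\preceq\E\,\Xi RR^*\Xi^*\preceq\E\,\Xi\Xi^*.
\]
Hence $\sum_r\Delta_r\Delta_r^*=O(\e^2)$ by~\eqref{eq:mean}. Conjugation by $\diag(I,-I)$ sends each of $R$, $G$ and $Z_r$ to its adjoint. It therefore does the same to $\Delta_r$, and so $\sum_r\Delta_r^*\Delta_r=O(\e^2)$ as well.

Thus the projection of $R$ onto the span of $1$ and the $\xi_r$ is $G-GZG$, up to an error of $\rc\cdot$-norm $O(\e)$. The upper right block of $G-GZG$ is
\[
-t^2m-t^2T+t^4mT^*m\,,
\]
and $\Pi$ annihilates the last term. Multiplying by $-2b$ and using~\eqref{eq:pyth} for the error proves the first assertion.

\emph{The second moment.} Multiply~\eqref{eq:res} on the right by $PR^*$, and use
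\[
\E Z\Phi=\E\,\eta(R)\Phi-\E\,\eta(\Phi)R^*.
\]
With~\eqref{eq:conc} and~\eqref{eq:mean} we obtain
\begin{equation}\label{eq:W}
W=GP\,\E R^*-G\,\E\,\Xi\Phi+G\,\E\,\eta(\Phi)R^*=G\big(P+\eta(W)\big)G^*+O(\e)\,.
\end{equation}

The diagonal blocks of $W$ are $W_{11}=\E R_{12}R_{12}^*$ and $W_{22}=\E R_{22}^2$. We have $R_{12}R_{12}^*=R_{11}/b-R_{11}^2$ and $R_{22}^2\preceq R_{22}/b$. Also $\E R_{11}^2\succeq(\E R_{11})^2$. As $t/b-t^2=\beta$ and $t/b=\beta/t^2$, the estimate~\eqref{eq:mean} gives the preliminary bounds
\[
W_{11}\preceq(\beta+O(\e))I\,,\qquad W_{22}\preceq(\beta/t^2+O(\e))I\,.
\]
We improve them using~\eqref{eq:W}. For $s\in[0,1]$,
\[
(1+s)\Big(1-\frac s{1+t^2s}\Big)=1-\frac{(1-t^2)s^2}{1+t^2s}\le1\,.
\]
Hence $N_2+m^*N_1m\preceq I$ and $N_1+mN_2m^*\preceq I$. Up to $O(\e)$, the lower diagonal block of~\eqref{eq:W} now gives
\begin{align*}
W_{22}&=t^2\big(I+\E\,T^*W_{11}T\big)+t^4m^*\big(\E\,TW_{22}T^*\big)m\\
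&\preceq t^2I+t^2\beta(N_2+m^*N_1m)\preceq t^2(1+\beta)I\,.
\end{align*}
Using this in the upper diagonal block, again up to $O(\e)$,
\begin{align*}
W_{11}&=t^2\,\E\,TW_{22}T^*+t^4m\big(I+\E\,T^*W_{11}T\big)m^*\\
&\preceq t^4(mm^*+N_1)+t^4\beta(N_1+mN_2m^*)\preceq t^4(mm^*+N_1+\beta I)\,.
\end{align*}
Therefore
\[
\E AA^*=4b^2W_{11}\preceq c^2(mm^*+N_1)+(c^2\beta+O(\e))I\,.
\]
By the first assertion and~\eqref{eq:T}, $\E(\Pi A)(\Pi A)^*=c^2(mm^*+N_1)+O(\e)$. So~\eqref{eq:pyth} gives
\[
\E(A-\Pi A)(A-\Pi A)^*\preceq(c^2\beta+O(\e))I\,.
\]
Replacing $(m,T)$ by $(m^*,T^*)$ replaces $A$ by $A^*$. The same computation then bounds $\E A^*A$, and hence the product in the other order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By orthogonality,
\[
\E M(A,B)=\E M(\Pi A,\Pi B)+\E M(A-\Pi A,B-\Pi B)\,.
\]
The noises added to $S$ and $S'$ are independent, so $\E M(m+T,m'+T')=(1-\e)\E M(X,Y)$. For all random matrices $F,F'$ we have $|\E M(F,F')|\le\rc F\rc{F'}\SDP_\C(M)$. Apply Proposition~\ref{prop:one} to $A$ and to $B$. The first term above is $c^2\,\E M(X,Y)+O(\e)\SDP_\C(M)$, and the second has modulus at most $(c^2\beta+O(\e))\SDP_\C(M)$.

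If $M$ is positive semidefinite, split $\E M(A,A)$ in the same way. The second term is now nonnegative. The first equals $c^2\,\E M(m+T,m+T)+O(\e)\SDP_\C(M)$, and $\E M(m+T,m+T)\ge(1-\e)\E M(X,X)$.
\end{proof}

\subsection{The upper bounds for bilinear forms}

\begin{proof}[Proof of part 1 of Theorems~\ref{thm:alg} and~\ref{thm:sos}]
By padding $M$ with zeros we may assume that $n\ge\e^{-2}$. Let $Q(U,V)=\Re M(U,V)$, so that $\Opt(Q)=\Opt_\C(M)$. Take $J=\lceil1/\e\rceil$ and $k=\lceil8n/\e\rceil$, and let $L$ be $Jk$-feasible. Apply Proposition~\ref{prop:local} and then Theorem~\ref{thm:round} with $t=1/2$, for which $c^2=9/16$ and $\beta=1/12$. Using~\eqref{eq:haagerup} for the error terms,
\[
\E\,\Re M(A,B)\ge\frac9{16}L(Q)-\frac3{64}\SDP_\C(M)-O(\e)\Opt_\C(M)\,.
\]
Output $(A,B)$ with probability $32/35$, and otherwise output the pair from~\eqref{eq:nrv}. The terms involving $\SDP_\C(M)$ cancel, so the expected value of the output is at least
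\begin{equation}\label{eq:final}
\frac{18}{35}L(Q)-O(\e)\Opt_\C(M)\,.
\end{equation}

For the algorithm, compute $L$ with $L(Q)\ge(1-\e)\Opt_\C(M)$, in time $n^{O(n/\e^2)}$. No output has value above $\Opt_\C(M)$. So with probability $\Omega(\e)$ a run falls short of its expectation by at most $\e\,\Opt_\C(M)$, and we take the best of several runs. A real linear functional attains its maximum over contractions at a unitary matrix, which is given by the polar decomposition. We can therefore make $A$ and then $B$ unitary without loss.

If $M$ is positive semidefinite, then $\Opt_\C(M)=\max_{\|U\|\le1}M(U,U)$ by Cauchy--Schwarz. Use the form $Q(U)=M(U,U)$ and the second assertion of Theorem~\ref{thm:round}, with $Y=0$ and $t=1/\sqrt3$. Then $c^2=16/27$.

Finally, let $L$ be feasible for $\SoS_{2Jk+2}(M)$. Averaging over $x\mapsto-x$ makes $L(x)=0$ without changing $L(Q)$. Modulo the identity $\|x\|_2^2=2n$, each $w_s$ is a sum of squares by~\eqref{eq:w}. So $L$ is $Jk$-feasible. The quantity~\eqref{eq:final} is at most $\Opt_\C(M)$, and hence $L(Q)\le(35/18+O(\e))\Opt_\C(M)$. Rescaling $\e$ completes the proof.
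\end{proof}

\section{Arbitrary quadratic forms}\label{sec:quad}

Let $\widehat X=A_0+\sum_rg_rA_r$ be a $d\times d$ Gaussian matrix with Hermitian coefficients. Its free model is
\[
X_{\rm free}=A_0\otimes1+\sum_rA_r\otimes(a_r+a_r^*)\,,
\]
where the $a_r$ are the creation operators on the full Fock space, so that $a_r^*a_s=\delta_{rs}1$. Put $\sigma^2=\|\sum_rA_r^2\|$, and let $v^2$ be the norm of the Gram matrix $(\Tr A_rA_s)_{r,s\ge1}$. We use the following consequence of~\cite[Thm.~1.2]{BBvH}: for a universal constant $C$ and all $s\ge0$,
\begin{equation}\label{eq:bbvh}
\Pr\Big[\|\widehat X\|>\|X_{\rm free}\|+C\sqrt{v\sigma}\,(\log d)^{3/4}+Cvs\Big]\le e^{-s^2}.
\end{equation}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:alg}]
We may assume that $n\ge3$, and that $\Opt(Q)>0$, since otherwise $X=0$ is optimal. Put $\delta=\e^4/\log^3n$. By Section~\ref{sec:local}, in time $n^{O(n/(\e\delta))}=2^{O(n\log^4n)}$ we find a $\delta$-spread Gaussian matrix $X$ with $\rc X\le1$ and $\E Q(X)\ge(1-\e)\Opt(Q)$.

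Let $\widehat X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. Then $v^2\le2\delta$ and $\sum_rA_r^2\preceq I-A_0^2$. We bound the free model as in Lehner's formula~\cite{Leh}. Put $\Lambda=\sum_rA_r\otimes a_r$. For $z>0$, the inequality $(z\Lambda\mp1)^*(z\Lambda\mp1)\succeq0$ gives $\pm(\Lambda+\Lambda^*)\preceq z^{-1}+z\Lambda^*\Lambda$. Since $\Lambda^*\Lambda=\sum_rA_r^2\otimes1$,
\[
\pm X_{\rm free}\preceq\big(\pm A_0+z^{-1}I+z(I-A_0^2)\big)\otimes1\preceq\frac5{4z}+z\,.
\]
The choice $z=\sqrt5/2$ shows that $\|X_{\rm free}\|\le\sqrt5$. By~\eqref{eq:bbvh}, $\E\|X\|^2\le5+O(\e)$ and $\E\|X\|^4=O(1)$.

Let $\lambda=(1-2\e)\Opt(Q)/\E\|X\|^2$ and $\Upsilon=Q(X)-\lambda\|X\|^2$. Then $\E\Upsilon\ge\e\,\Opt(Q)$, while $\Upsilon\le\Opt(Q)\|X\|^2$ always. By Cauchy--Schwarz, $\Pr[\Upsilon>0]\ge\e^2/\E\|X\|^4$. On this event
\[
Q\big(X/\|X\|\big)>\lambda\ge\frac{\Opt(Q)}{5+O(\e)}\,.
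\]
Output the best of several samples of $X/\|X\|$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

A \emph{Label Cover} instance consists of a bipartite multigraph $(\mathsf U,\mathsf V,E)$ without isolated vertices, alphabets $\Sigma$ and $\Sigma'$, and maps $\pi_e:\Sigma\to\Sigma'$ for $e\in E$. A labeling gives each vertex of $\mathsf U$ a label in $\Sigma$ and each vertex of $\mathsf V$ a label in $\Sigma'$. It satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to that of $v$. The value $\val$ is the largest fraction of edges that a labeling can satisfy. Choosing labels at random shows that, for nonnegative vectors $p_u\in\R^\Sigma$ and $q_v\in\R^{\Sigma'}$,
\begin{equation}\label{eq:decode}
\E_{e=(u,v)}\sum_{i\in\Sigma}p_u(i)\,q_v(\pi_e(i))\le\val\cdot\max_u\|p_u\|_1\cdot\max_v\|q_v\|_1\,.
\end{equation}

We use the theorem of Moshkovitz and Raz~\cite{MR}, together with their right-degree reduction (see also~\cite{DH}).

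\begin{theorem}[Moshkovitz--Raz]\label{thm:mr}
For every fixed $\eta>0$ there is a polynomial-time reduction from 3SAT formulas of size $N$ to Label Cover instances with $N^{1+o(1)}$ edges. The alphabet sizes and the degrees of the vertices in $\mathsf V$ are bounded in terms of $\eta$ alone. Satisfiable formulas give $\val=1$, and unsatisfiable ones give $\val\le\eta$.
\end{theorem}

\subsection{A reduction of linear size}

Let $\Gamma_k$ be pairwise anticommuting Hermitian unitary matrices with entries in $\{0,\pm1,\pm i\}$. For a complex vector $z$ put $\Gamma(z)=\sum_kz_k\Gamma_k$ and $z\cdot z=\sum_kz_k^2$. Write $\|\cdot\|_{S_1}$ for the average of the singular values. The key observation of~\cite{BRS} is the identity
\begin{equation}\label{eq:cliff}
\|\Gamma(z)\|_{S_1}=\sqrt{\frac{\|z\|_2^2+|z\cdot z|}2}\,.
\end{equation}
To verify it, multiply $z$ by a phase so that $z\cdot z\ge0$. Then $z=x+iy$ with orthogonal real vectors $x,y$ and $\|x\|_2\ge\|y\|_2$, and $\Gamma(z)^*\Gamma(z)=\|z\|_2^2I+2i\Gamma(x)\Gamma(y)$. The singular values are thus $\|x\|_2\pm\|y\|_2$, with equal multiplicities. Their average is $\|x\|_2$, which is the right-hand side of~\eqref{eq:cliff}.

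\begin{proposition}\label{prop:red}
Let $1/\e\ge2$ be an integer, and put $D_l=\e^{-2l}$ for $1\le l\le1/\e$ and $D=D_{1/\e}$. Given a Label Cover instance with fixed alphabets, one can construct in polynomial time a positive semidefinite $M$ of dimension $n=O(\sum_{v\in\mathsf V}\deg(v)^D)$ such that
\begin{align*}
\val=1\ &\Longrightarrow\ \Opt_\C(M)\ge1\,,\\
\val\le D^{-2}\ &\Longrightarrow\ \sqrt{\Opt_\C(M)}\le\frac1{\sqrt2}+3\e^{1/4}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of families $a=(a_u)_{u\in\mathsf U}$ with $a_u\in\C^\Sigma$, normed by $\|a\|^2=\E_{e=(u,v)}\|a_u\|_2^2$. Sample $\omega$ as follows. Choose $l\in\{1,\dots,1/\e\}$ uniformly, and $v\in\mathsf V$ with probability proportional to its degree. Choose independent uniform edges $e_j=(u_j,v)$ at $v$ for $j\le D_l$, and a uniform $\theta\in\{1,i\}^{\Sigma'}$. Each $e_j$ is then uniform in $E$. Define a vector $z_\omega(a)$, indexed by pairs $(j,h)$ with $j\le D_l$ and $h\in\Sigma$, by
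\[
z_\omega(a)_{j,h}=\frac{\theta_{\pi_{e_j}(h)}\,a_{u_j}(h)}{\sqrt{D_l}}\,.
\]
Let $\mathcal Fa$ be the block-diagonal matrix with one block $\Gamma(z_\omega(a))$ for each $\omega$. The blocks have constant size, so the total dimension $n$ is as stated.

Give block-diagonal matrices the inner product $\E_\omega\tau(A_\omega B_\omega^*)$, where $\tau$ is the normalized trace. Then $\mathcal F$ is an isometry. Extend its adjoint $\mathcal F^*$ to $M_n(\C)$ by ignoring the entries outside the blocks, and put $M(U,V)=\langle\mathcal F^*U,\mathcal F^*V\rangle$. The coefficients of $M$ are rational, as each $D_l$ is a square. By trace duality,
\[
\sqrt{\Opt_\C(M)}=\max_{\|a\|=1}\E_\omega\|\Gamma(z_\omega(a))\|_{S_1}\,.
\]

Suppose that a labeling satisfies every edge, and let $a_u$ be the indicator vector of the label of $u$. Then $\|a\|=1$. Each $z_\omega(a)$ is a real unit vector multiplied by $\theta_\sigma$, where $\sigma$ is the label of $v$. So every block is unitary, and $\Opt_\C(M)\ge1$.

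Now suppose that $\val\le D^{-2}$ and $\|a\|=1$. Given $l$, write $a=a^{\rm low}+a^{\rm mid}+a^{\rm high}$, where $a_u$ is placed in the first, second or third part according as $\|a_u\|_2^2$ lies in
\[
[0,\e D_l]\,,\qquad(\e D_l,D_l/\e]\,,\qquad\text{or}\qquad(D_l/\e,\infty)\,.
\]
We bound the three contributions separately. For the last two we use only $\|\Gamma(z)\|_{S_1}\le\|z\|_2$.

By Markov's inequality and a union bound over the $D_l$ edges, $z_\omega(a^{\rm high})\ne0$ with probability at most $\e$. By Cauchy--Schwarz this part contributes at most $\sqrt\e$.

The middle intervals are disjoint for different $l$. Hence $\E_l\|a^{\rm mid}\|^2\le\e$, and this part also contributes at most $\sqrt\e$.

For the remaining part, fix $l$ and put $z=z_\omega(a^{\rm low})$. For an edge $e=(u,v)$ and $\sigma\in\Sigma'$ let
\[
p_e(\sigma)=\sum_{h\in\pi_e^{-1}(\sigma)}|a_u^{\rm low}(h)|^2,
\]
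and let $q_v$ be the average of $p_e$ over the edges at $v$. Then $\|p_e\|_1,\|q_v\|_1\le\e D_l$ and $\E_e\|p_e\|_1\le1$. The variables $\theta_\sigma^2$ are independent uniform signs, and the $e_j$ are independent given $v$. Therefore
\[
\E|z\cdot z|^2\le\E\Big\|\frac1{D_l}\sum_jp_{e_j}\Big\|_2^2\le\frac{\E_e\|p_e\|_2^2}{D_l}+\E_{e=(u,v)}\langle p_e,q_v\rangle\le\e+(\e D_l)^2\val\le2\e\,,
\]
where the third inequality uses~\eqref{eq:decode}. As $\E\|z\|_2^2\le1$, the identity~\eqref{eq:cliff} bounds the contribution of $a^{\rm low}$ by $(1+(2\e)^{1/4})/\sqrt2$. Adding the three contributions proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}

For part 1, combine Proposition~\ref{prop:red} with Theorem~\ref{thm:mr} for $\eta=D^{-2}$. A formula of size $N$ yields a tensor of dimension $n=N^{1+o(1)}$, and the gap tends to $2$ as $\e\to0$. An algorithm as in the statement would therefore decide 3SAT in time $2^{o(N)}$.

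For part 2 we use $\ell_1$ constraints and a quadratic penalty, in the spirit of~\cite{BR,ABHKS}. Start from Theorem~\ref{thm:mr} with a small constant $\eta$, and consider real families $a=(a_u)$ with the norm defined above. For each $v\in\mathsf V$, each choice of edges $e_\sigma=(u_\sigma,v)$ for $\sigma\in\Sigma'$, and each choice of signs $\chi_{\sigma,h}$, form the linear functional
\[
a\longmapsto\sum_{\sigma\in\Sigma'}\ \sum_{h\in\pi_{e_\sigma}^{-1}(\sigma)}\chi_{\sigma,h}\,a_{u_\sigma}(h)\,.
\]
There are $n=O(|E|)$ such functionals. Let $\mathcal La\in\R^n$ list their values. Put
\[
q_v(\sigma)=\max_{e=(u,v)}\ \sum_{h\in\pi_e^{-1}(\sigma)}|a_u(h)|\,.
\]
Then $\|\mathcal La\|_\infty=\max_v\|q_v\|_1\ge\max_u\|a_u\|_1$. In particular $\mathcal L$ is injective. Moreover, $|a_u(h)|\le q_v(\pi_e(h))$ for every edge $e=(u,v)$, so~\eqref{eq:decode} gives
\[
\|a\|^2\le\val\cdot\|\mathcal La\|_\infty^2\,.
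\]
Let $\mathcal L^+$ be a rational left inverse of $\mathcal L$. For a matrix $X$, let $x$ be the real part of its diagonal, and define
\[
Q(X)=\|\mathcal L^+x\|^2-\|x-\mathcal L\mathcal L^+x\|_2^2\,.
\]
If $a$ encodes a labeling that satisfies every edge, then $\mathcal La\in\{-1,1\}^n$ and $Q(\diag(\mathcal La))=1$. If instead $\val\le\eta$ and $X$ is a contraction, put $r=\|x-\mathcal L\mathcal L^+x\|_2$. Then $\|\mathcal L\mathcal L^+x\|_\infty\le1+r$, and so
\[
Q(X)\le\eta(1+r)^2-r^2\le\frac\eta{1-\eta}\,.
\]
This gap exceeds $C$ for small $\eta$, and again $n=N^{1+o(1)}$.\qed

\begin{remark}\label{rem:real}
For $A\in M_{2n}(\R)$ with $n\times n$ blocks $A_{ij}$, put $\psi(A)=\frac12(A_{11}+A_{22})+\frac i2(A_{21}-A_{12})$. The map $\psi$ sends contractions to contractions, and every unitary matrix is the image of an orthogonal one. So the real bilinear form $\Re M(\psi(A),\psi(B))$ has maximum $\Opt_\C(M)$ over orthogonal $A,B$. Part 1 of Theorem~\ref{thm:eth} therefore holds for the real problem too.
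\end{remark}

\subsection{Proof of part 2 of Theorem~\ref{thm:sos}}

Fix $\e$ and $D$ as in Proposition~\ref{prop:red}, and put $\eta=D^{-2}$. Let $q$ be a large prime and $C=\lceil4\eta^{-2}\ln q\rceil$. Take $N$ variables $x_v\in\F_q$ and $CN$ independent random clauses. A clause chooses distinct uniform variables $(v_j)_{j\in\F_q}$ and independent uniform shifts $b_j\in\F_q$. It requires that $j\mapsto x_{v_j}+b_j$ be an affine function on $\F_q$.

The values of a random affine function are pairwise independent and uniform. We can therefore apply the following result of Tulsiani~\cite{Tul}; see also~\cite{KMOW}. There is $c_0=c_0(q,C)>0$ such that, with probability $1-o(1)$, there is a degree-$c_0N$ pseudo-expectation $L$ in the indicators $[x_v=\alpha]$ that satisfies every clause. That is, $L(1)=1$, $L$ is nonnegative on squares, and $L$ vanishes on multiples of the equations expressing that the indicators encode an assignment and that each clause holds.

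Form a Label Cover instance in which $\mathsf U$ is the set of clauses and $\mathsf V$ is the set of variables that occur. Let $\Sigma$ be the set of affine functions and $\Sigma'=\F_q$. The edge from a clause to its variable $v_j$ carries the map $f\mapsto f(j)-b_j$.

For a fixed assignment, the word $(x_{v_j}+b_j)_j$ is uniform. It agrees with some affine function in at least $k$ positions with probability at most $q^2\binom qkq^{-k}\le q^2/k!$. Take $k=\lceil\sqrt q\,\rceil$ and $q$ large. The expected fraction of a clause's edges that its best label satisfies is then at most $\eta/2$. Hoeffding's inequality and a union bound over the $q^N$ assignments give $\val\le\eta$ with probability $1-o(1)$. The degrees in $\mathsf V$ are binomial with bounded mean, so $\sum_v\deg(v)^D=O(N)$ with probability at least $9/10$.

Fix an instance with all three properties, and let $M$ be given by Proposition~\ref{prop:red}. It has dimension $n=O(N)$, and $\Opt_\C(M)\le1/2+O(\e^{1/4})$. For a clause $u$ and $f\in\Sigma$, consider the polynomial of degree $q$
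\[
a_u(f)=\prod_{j\in\F_q}[x_{v_j}=f(j)-b_j]\,.
\]
Substitute $U=V=\mathcal Fa$ into $L$. Each block of $\mathcal Fa$ depends on at most $D$ clauses. As in the proof of Proposition~\ref{prop:red}, it is unitary for every assignment that satisfies those clauses. Only boundedly many variables are involved, so the unitarity equations are combinations of bounded degree of the equations that $L$ respects. The substitution thus gives a feasible functional of degree $\Omega(N)$ for the sum-of-squares relaxation of $M$. Since $\mathcal F$ is an isometry, its value is
\[
L\big(M(\mathcal Fa,\mathcal Fa)\big)=L(\|a\|^2)=1\,.
\]
To reach every large dimension $n$, take $N$ proportional to $n$, pad $M$ with zeros, and pad $U$ and $V$ with an identity block. Taking $\e$ small completes the proof.\qed

\end{document}
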